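\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introlaw}{Theorem \ref{law}}
\newtheorem*{introconverse}{Theorem \ref{converse}}

\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fM}{\mathfrak{M}}
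\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sym}[2]{\left(\dfrac{#1}{#2}\right)}
\newcommand{\Rem}{\noindent\emph{Remark}: }

\title{Embedding of orders of central simple algebras under extension of the base field, and a reciprocity law for their discriminants\footnote{\emph{Mathematics subject classification:} 11R52, 11R54, 11S45, 16H10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $L/K$ be an extension of number fields, $M$ a central simple $L$-algebra of degree $n$, and $F,F'\subset M$ two $K$-forms of $M$.
For quadratic $L/K$ we prove a reciprocity law between the discriminants of $F\cap\fM$ and $F'\cap\fM'$, where $\fM,\fM'$ are maximal orders of $M$ (Theorem \ref{law}).
Nothing is assumed about $K$, $n$ or the ramification.
Kr\"amer's theorem on quaternion algebras over imaginary quadratic fields is a special case, and we identify the factor that his statement leaves undetermined (Corollary \ref{hilbert}).
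\\[2pt]
We describe the orders $F\cap\fM$ locally and list their discriminants (Theorems \ref{structure} and \ref{admissible}).
Unless $M$ is a totally definite quaternion algebra, we determine the maximal orders in which each of them occurs (Theorem \ref{types}).
\\[2pt]
Finally we show that for sufficiently divisible discriminants the law is the only global obstruction, and that no such obstruction exists when $[L:K]\ge3$ or $n$ is odd (Theorem \ref{converse}).
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Let $L\ne K$ be a finite extension of a number field $K$, and let $M$ be a central simple $L$-algebra of degree $n\ge2$.
We call a central simple $K$-algebra $F\subset M$ a \emph{form} of $M$ if $M=L\otimes_KF$.
A maximal order $\fM$ of $M$ cuts out the $F$-order $F\cap\fM$, whose discriminant is the square of an ideal $\Delta(F\cap\fM)$ of $K$.
For a second maximal order $\fM'$ let $\Lambda(\fM\cap\fM')$ be the index of $\fM\cap\fM'$ in $\fM$, again as an ideal of $K$.
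If $n$ is even and $\wp$ is a place of $K$, write $F_\wp$ as the algebra of $u\times u$ matrices over a division algebra, and put $\sym{F}{\wp}:=(-1)^u$.
\\[4pt]
For $K=\mathbb Q$, imaginary quadratic $L=\mathbb Q(\sqrt{-m})$ and $n=2$, Kr\"amer \cite[Satz 5.9]{Kr} proved that
\begin{equation}\label{kraemer}
\sym{\Delta(F\cap\fM)\,f\,\Lambda(\fM\cap\fM')\,\Delta(F'\cap\fM'),-m}{p}=\sym{F}{p}\sym{F'}{p}
\end{equation}
for all places $p$ of $\mathbb Q$.
Here $f$ is some product of primes over which $M$ ramifies, and $\Delta(F\cap\fM)$ is read as an integer of sign $\left(\frac{F}{\infty}\right)$.
We determine for which $L/K$ and $n$ a law of this kind exists, and how much it accounts for.
\\[4pt]
Let $L/K$ be quadratic.
For a prime $\fp$ of $K$ let $d_\fp$ be the local index of $M$ at the primes above $\fp$.
The symbol $\left(\frac{t,L/K}{\wp}\right)$ is $+1$ if $t$ is a local norm at $\wp$, and $-1$ otherwise.
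Theorem \ref{forms} attaches an explicit square class $t(F,F')\in K^\times/K^{\times2}$ to any two forms; it is trivial for odd $n$.
Our main result is the following.

\begin{introlaw}
Let $L/K$ be quadratic. Let $F,F'$ be two forms of $M$, let $t=t(F,F')$, and let $\fM,\fM'$ be two maximal orders of $M$. Then:
\begin{enumerate}[(i)]
\item For every prime $\fp$ of $K$,
\[
v_\fp\!\left(\frac{\Delta(F\cap\fM)\,\Lambda(\fM\cap\fM')}{\Delta(F'\cap\fM')}\right)\equiv(n-d_\fp)\,v_\fp(t)\pmod{2d_\fp}.
\]
\item If $n$ is even, then $\sym{t,L/K}{\wp}=\sym{F}{\wp}\sym{F'}{\wp}$ for every place $\wp$ of $K$, and $t$ is positive at the real places of $L$ where $M$ ramifies.
\end{enumerate}
\end{introlaw}

\Rem Reading (i) modulo $2$ gives (\ref{kraemer}) for every even $n$, with an explicit $f$ (Corollary \ref{hilbert}).
At primes where $d_\fp$ and $n/d_\fp$ are both even, which do not exist for quaternion algebras, (i) is finer than an identity of square classes.
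\\[4pt]
The theorem has a converse.
Let $L/K$ have any degree.
We call an ideal $\fd$ of $K$ \emph{$F$-admissible} if $\fd=\Delta(F\cap\fN)$ for some maximal order $\fN$ of $M$.
This is a separate condition on each exponent $v_\fp(\fd)$.
We say that a given maximal order $\fM$ \emph{represents} $(F,\fd)$ if $\fd=\Delta(F_1\cap\fM)$ for some form $F_1\cong F$.

\begin{introconverse}
There is an integral ideal $\fc\ne0$ of $K$, depending only on $M$ and $K$, such that the following holds for every form $F'$, every $F'$-admissible multiple $\fd$ of $\fc$, and every maximal order $\fM'$.
\begin{enumerate}[(i)]
\item If $[L:K]\ge3$ or $n$ is odd, then $\fM'$ represents $(F',\fd)$.
\item Let $[L:K]=2$ and $n$ be even, and fix any form $F$ and maximal order $\fM$.
Then $\fM'$ represents $(F',\fd)$ if and only if some $t\in K^\times$ satisfies (i) and (ii) of Theorem \ref{law} with $\fd$ in place of $\Delta(F'\cap\fM')$.
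\end{enumerate}
One can choose $\fc$ prime to any given nonzero ideal. If $[L:K]=n=2$ and $M$ is not totally definite, one can take $\fc=(1)$.
\end{introconverse}

\noindent
So the restriction to quadratic extensions in Theorem \ref{law} cannot be removed.
In general the ideal $\fc$ cannot be dropped either.
For quadratic $L/K$, with totally definite quaternion algebras excluded, Theorem \ref{types} gives an exact criterion for every $\fd$ and for every individual order $F\cap\fN$.
For $[L:K]\ge3$ we do not treat the $\fd$ that are not divisible by $\fc$.
\\[4pt]
The proof of Theorem \ref{law} has three steps.
In Section \ref{sec3} we compare two forms of $M$.
In Section \ref{sec4} we view the lattice of a local maximal order as a module over an order in the commutant of $F$.
It splits into summands of rank one and two, and this yields a closed formula for the discriminant, also under wild ramification.
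Section \ref{sec5} draws the global conclusions.
Sections \ref{sec6} and \ref{sec7} treat the types of maximal orders and the converse.
\\[4pt]
The closest earlier work is \cite{Kr}, from which we take the question and much of the notation.
For maximal orders of a rational quaternion algebra split by an imaginary quadratic field, the link with genus theory already appears in Serre's letters to Feit \cite{Se}.
Granath \cite{Gr} relates quaternion orders with an involution to binary hermitian forms.
Arenas-Carmona and Bravo \cite{AB} use twisted Bruhat--Tits trees to describe the maximal orders that contain a given quaternion order after extension of a local field.
Arenas-Carmona \cite{Ar} characterizes the local quaternion orders cut out by finitely many maximal orders over some extension.
These works all concern $n=2$.
The use of the type group in Section \ref{sec6} is standard in selectivity theory, see \cite{CF} and \cite{XX} for commutative orders.

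\section{Notation and basic facts}\label{sec2}

We refer to \cite{Re} for central simple algebras and their maximal and hereditary orders, and to \cite{PR} for strong approximation.
\\[4pt]
The ring of integers of a field $K$ is $\fo_K$.
Finite primes of $K$ and $L$ are written $\fp$ and $\fP$, with normalized valuations $v_\fp$ and $v_\fP$.
As subscripts they denote completions.
Thus $L_\fp=K_\fp\otimes_KL$ is a product of fields, and a maximal order of $M_\fp$ is a product of maximal orders of the $M_\fP$.
A maximal order of $M$ may be changed at will at finitely many primes.
The reduced norm is $\nr$.
We always assume that $M$ has a form.
By the Skolem--Noether theorem, isomorphic forms are conjugate under $M^\times$.
\\[4pt]
A central simple algebra of degree $n$ over a $p$-adic field is determined by its Hasse invariant in $\frac1n\mathbb Z/\mathbb Z$.
The order of the invariant is the index, and a field extension multiplies the invariant by its degree.
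The algebra contains every extension field whose degree divides $n$.
\\[4pt]
Discriminants are taken with respect to the reduced trace.
If $F_\fp$ is the algebra of $u\times u$ matrices over a division algebra, the discriminant of a maximal order $\fF$ of $F$ has the even exponent $n(n-u)$ at $\fp$.
We write $\Sigma(F)$ for its square root.
An order $\fG\subset\fF$ then has discriminant $\Delta(\fG)^2$, where $\Delta(\fG)=\Sigma(F)[\fF:\fG]$.
\\[4pt]
Let $D$ be a central division algebra of degree $d$ over a $p$-adic field $E$, with maximal order $O$ and prime element $\Pi$.
Then $O/\Pi O$ has length $d$ over $\fo_E$.
Let $V$ be a right $D$-space of dimension $r$.
The maximal orders of $\End_D(V)$ are the rings $\End_O(Y)$ for the full $O$-lattices $Y\subset V$, and the ring determines $Y$ up to a factor $\Pi^j$.
Let $\ell(Y:Y')$ be the $O$-length of $Y/Y'$, extended additively to arbitrary pairs of lattices.
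Then $\ell(Y:gY)=v_E(\nr g)$ and $\ell(Y:Y\Pi)=r$. So we may define
\[
\delta(\End_O(Y),\End_O(Y')):=\ell(Y:Y')\bmod r .
\]
Given a basis of $V$ and $a\in\mathbb Z^r$, let $\fM(a)$ be the maximal order whose $(i,j)$ entries lie in $\Pi^{a_i-a_j}O$.
By the elementary divisor theorem, any two maximal orders are $\fM=\fM(0)$ and $\fM'=\fM(a)$ in a suitable basis, with $a_1\ge\dots\ge a_r=0$.
We call $b=(a_j-a_{j+1})_j\in\mathbb N_0^{r-1}$ the \emph{position} of $\fM'$ relative to $\fM$, and put
\[
w(b):=\sum_{j=1}^{r-1}j(r-j)b_j,\qquad \cS_r:=\{w(b)\mid b\in\mathbb N_0^{r-1}\}.
\]
Thus $\cS_1=\{0\}$ and $\cS_2=\mathbb N_0$.

\begin{lemma}\label{pairs}
Let $\fM,\fM'$ be maximal orders of $\End_D(V)$, and let $b$ be the position of $\fM'$ relative to $\fM$.
\begin{enumerate}[(i)]
\item $\fM/(\fM\cap\fM')$ has length $d\,w(b)$ over $\fo_E$.
Further $\delta(\fM,\fM')=\sum_jjb_j$, and $w(b)\equiv(r-1)\,\delta(\fM,\fM')\pmod2$.
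\item The order $\fM\cap\fM'$ determines the set $\{\fM,\fM'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The length is $d\sum_{i<j}(a_i-a_j)=d\,w(b)$, and $\delta=\sum a_i=\sum jb_j$.
The congruence follows from $j(r-j)\equiv(r-1)j\pmod 2$.

(ii) A maximal order containing the diagonal idempotents is some $\fM(x)$.
Suppose $\fM(x)\cap\fM(y)=\fM(0)\cap\fM(a)$.
The entries $(i,j)$ and $(j,i)$ give $\{x_i-x_j,\,y_i-y_j\}=\{0,\,a_i-a_j\}$.
If $x_i\ne x_j$ for some $i,j$, then $y_i=y_j$, and every $x_l$ differs from $x_i$ or from $x_j$, so $y$ is constant.
Hence one of $x,y$ is constant, and the other differs from $a$ by a constant.
\end{proof}

\section{Embedding of central simple algebras}\label{sec3}

In this section $L/K$ is a quadratic extension of number fields, or its completion $L_\fp/K_\fp$.
The nontrivial automorphism is $\lambda\mapsto\bar\lambda$.

\begin{definition}
For a form $F$ of $M$ let $\Phi_F$ be the automorphism of $M$ with $\Phi_F(\lambda x)=\bar\lambda x$ for $\lambda\in L$, $x\in F$.
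\end{definition}

\noindent
By Galois descent, the forms are exactly the fixed algebras of the semilinear automorphisms of order two.

\begin{theorem}\label{forms}
Let $F,F'$ be two forms of $M$.
\begin{enumerate}[(i)]
\item There is $T\in M^\times$, unique up to $L^\times$, with $\Phi_{F'}(x)=T\Phi_F(x)T^{-1}$ for all $x\in M$.
The element $c:=T\Phi_F(T)$ lies in $K^\times$, and $N_{L/K}(\nr T)=c^n$.
The Brauer classes of $F$ and $F'$ differ by that of the quaternion algebra $(L/K,c)$.
In particular $F\cong F'$ if $n$ is odd. In that case we put $t(F,F'):=1$.
\item Let $n$ be even. There is $\mu\in L^\times$ with $\nr T=c^{n/2}\mu/\bar\mu$, and the square class
\[
t(F,F'):=c^{n/2}\mu\bar\mu\in K^\times/K^{\times2}
\]
depends only on $F$ and $F'$. It is compatible with completion. We have $t(F,F)=1$ and
$t(F,gF'g^{-1})=N_{L/K}(\nr g)\,t(F,F')$ for $g\in M^\times$.
\end{enumerate}
\end{theorem}

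\Rem The element $T$ is the one used in \cite[Satz 3.3]{Kr} for $n=2$. With the normalization chosen there, $t(F,F')=\nr T$.

\begin{proof}
Write $\Phi=\Phi_F$.

(i) The automorphism $\Phi_{F'}\Phi$ is $L$-linear, hence inner.
Since $\Phi_{F'}^2=1$, the element $c$ is central, and then $\bar c=\Phi(T)T=c$.
Taking reduced norms gives $N_{L/K}(\nr T)=c^n$.
Write $F\otimes_K(L/K,c^{-1})=M\oplus MJ$ with $Jx=\Phi(x)J$ and $J^2=c^{-1}$.
The element $J'=TJ$ satisfies $J'x=\Phi_{F'}(x)J'$ and $J'^2=1$.
So the same algebra is $F'\otimes_K(L/K,1)\cong M_2(F')$.
If $n$ is odd, $c$ is a norm because $c^n$ is.

(ii) Hilbert's Theorem 90 gives $\mu$, uniquely up to $K^\times$.
Replacing $T$ by $\lambda T$ replaces $c$ by $\lambda\bar\lambda c$ and $\mu$ by $\lambda^{n/2}\mu$.
This multiplies $t$ by the square $(\lambda\bar\lambda)^n$.
For $gF'g^{-1}$ we may use $gT\Phi(g)^{-1}$ in place of $T$, which preserves $c$ and multiplies $\mu$ by $\nr g$.
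\end{proof}

\section{Embedding of $p$-adic orders}\label{sec4}

In this section we complete a quadratic extension at $\fp$ and drop the subscript.
So $K$ is a $p$-adic field with valuation $v$, and $L$ is a quadratic field extension or $K\times K$.
Each simple factor of $M$ is isomorphic to $M_r(D)$, where $D$ is a division algebra of degree $d$ and $n=rd$.
Put $\kappa=2$ if $L$ is an unramified field, and $\kappa=1$ otherwise.

\begin{definition}\label{setup}
Let $L$ be a field, with ramification index $e$ over $K$, and let $F$ be a form of $M$.
\begin{enumerate}[(i)]
\item Let $V$ be a simple left $M$-module. Let $D=\End_M(V)$ and $Q=\End_F(V)$, both acting on the right. Let $O$ and $\Pi$ be the maximal order and a prime element of $D$.
\item A \emph{lattice} is a full right $O$-lattice in a finitely generated right $Q$-module. Its \emph{rank} is the dimension of that module over $D$.
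\item For lattices $A,B$ let $\Hom(A,B)$ consist of the $Q$-linear maps of the ambient modules that carry $A$ into $B$. Endomorphisms, isomorphisms and direct sums refer to these maps.
\end{enumerate}
\end{definition}

\noindent
By the double centralizer theorem, $Q$ is central simple of degree $2d$ over $K$, the centralizer of $L$ in $Q$ is $D$, and $F=\End_Q(V)$.
Hence for a lattice $Y$ in $V$,
\[
F\cap\End_O(Y)=\End(Y).
\]
The $\fo_K$-length of an $O$-module is $d\kappa$ times its $O$-length.
As $Q$ has dimension two over $D$, there are two cases.
\begin{itemize}
\item[(A)] $Q$ is a division algebra. Then $r$ is even and $F\cong M_{r/2}(Q)$.
\item[(B)] A simple right $Q$-module $X$ has dimension one over $D$. Then $Q\cong M_2(D_0)$ and $F\cong M_r(D_0)$, where $D_0=\End_Q(X)$ is a division algebra of degree $d$ over $K$.
Let $O_0$ and $\Pi_0$ be its maximal order and a prime element.
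The lattices in $X$ form a chain $X_i=X_0\Pi^i$, $i\in\mathbb Z$.
\end{itemize}

\begin{lemma}\label{hereditary}
Let $L$ be a field. There is an order $H$ of $Q$ with $O\subset H$ and $\Pi H=H\Pi$ that has the following properties.
\begin{enumerate}[(i)]
\item In case (A), $H$ is maximal and every $H$-stable lattice is free over $H$.
\item In case (B), every $H$-stable lattice is a direct sum of copies of $X_0$ and $X_{e-1}$. Further $H\cong X_0\oplus X_{e-1}$ and $\Hom(X_i,X_j)=\Pi_0^{\lceil(j-i)/e\rceil}O_0$.
\item If $e=2$ and $q\in Q^\times$ normalizes $H$, then $qH=H\Pi^j$ for some $j\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (A) let $H$ be the maximal order of $Q$.
If $e=2$, both $D$ and $Q$ have ramification index $2d$ over $K$. So $\Pi$ is a prime element of $Q$, and (iii) follows.

In case (B) the maximal order of the division algebra $\End_D(X)$ contains $O_0$ and preserves every $X_i$.
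A prime element of $K$ generates $\Pi_0^dO_0$ in $O_0$ and $\Pi^{de}O$ in $O$, so $\Pi_0X_i=X_{i+e}$.
This gives the formula for $\Hom(X_i,X_j)$.
It also shows that the $X_i$ form a chain of $O_0$-lattices of period $e$ in the two-dimensional left $D_0$-space $X$.
Let $H\subset Q$ be the ring that preserves all $X_i$.
It contains $O$ and is normalized by $\Pi$.
It is $M_2(O_0)$ for $e=1$, and the order of matrices that are triangular modulo $\Pi_0$ for $e=2$.
The rest of (ii) is the classification of lattices over these hereditary orders \cite[\S39]{Re}.
An element $q$ that normalizes $H$ permutes the $X_i$ and preserves inclusions.
So $X_iq=X_{i+j}$ for a fixed $j$, and $q\Pi^{-j}\in H^\times$.
\end{proof}

\noindent
Since $H\cap D=O$, we can write $H=O\oplus\omega O$. For $s\ge0$ define the order
\[
R_s:=O+H\Pi^s=O\oplus\omega\Pi^sO .
\]
It is normalized by $\Pi$, and $\ell(H:R_s)=s$.
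The largest right $H$-submodule of $R_s$ is $H\Pi^s$, because $aH\subset R_s$ with $a\in O$ forces $a\in\Pi^sO$.
\\[4pt]
Let $s\ge1$. The image $\mathfrak n$ of $H\Pi^s$ in the ring $R_s/R_s\Pi$ is an ideal of square zero and of $O$-length one, with quotient $O/\Pi O$.
So every nonzero right ideal of $R_s/R_s\Pi$ contains $\mathfrak n$, and $R_s$ is local with radical $R_{s-1}\Pi$.

\begin{theorem}\label{structure}
Let $L$ be a field, and let $Y$ be a lattice of rank $r$.
\begin{enumerate}[(i)]
\item $Y\cong R_{s_1}\oplus\dots\oplus R_{s_h}\oplus Y_0$, where $h\ge0$, $s_1\ge\dots\ge s_h\ge1$, and $Y_0$ is $H$-stable.
\item For every such decomposition $\ell(YH:Y)=\sum_is_i$, and $\End(YH)/\End(Y)$ has length $d\kappa\sum_i(r+1-2i)s_i$ over $\fo_K$.
\end{enumerate}
\end{theorem}

\Rem Part (i) belongs to the theory of Bass orders of Drozd, Kirichenko and Roiter \cite{DKR}.
Our proof is the splitting argument behind the rejection lemma \cite{DK}; we include it because (ii) uses the duality it provides.
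For Cartan decompositions of general $p$-adic symmetric spaces see \cite{BO} and \cite{DS}.

\begin{proof}
(i) Let $s\ge0$ be minimal such that $Y$ is stable under $R:=R_s$. We may assume $s\ge1$.
By minimality $YH\Pi^s\not\subset Y\Pi$.
Choose $x\in Y$ and $a_0\in H\Pi^s$ with $xa_0\notin Y\Pi$.
Choose a $D$-linear form $\phi$ on $YQ$ with $\phi(Y)\subset O$ and $\phi(xa_0)=1$.

The space $Q^*$ of right $D$-linear maps $Q\to D$ is a right $Q$-module by $(\lambda a)(q)=\lambda(aq)$.
It contains the $R$-stable lattice $R^*=\{\lambda\mid\lambda(R)\subset O\}$ of rank two.
The map
\[
\iota:YQ\to Q^*,\qquad \iota(y)(q)=\phi(yq),
\]
is $Q$-linear and carries $Y$ into $R^*$.
Consider $\alpha:R\to R^*$, $a\mapsto\iota(xa)$.
Every $\lambda\in R^*\Pi$ has $\lambda(1)\in\Pi O$, whereas $\alpha(a_0)(1)=1$.
So the kernel of the induced map $R/R\Pi\to R^*/R^*\Pi$ is a right ideal that does not contain $\mathfrak n$, and it is therefore zero.
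Both modules have $O$-length two, so $\alpha$ is bijective by Nakayama's lemma.
It follows that $Y=xR\oplus(Y\cap\ker\iota)$ with $xR\cong R$.
The second summand is $R$-stable, and induction on the rank proves (i).
Applied to $Y=R_s$, the argument also shows that $R_s\cong R_s^*$.

(ii) The first assertion follows from $R_sH=H$.
For the second, let $h\ge1$ and write $Y=R\oplus B$ with $R=R_s$ and $s=s_1$.
Then $B$ is $R$-stable of rank $r-2$, and $YH=H\oplus BH$.
Put $\beta=\ell(BH:B)$.
We compare the blocks of the two endomorphism rings, counting $\fo_K$-lengths in units of $d\kappa$.

The quotient $\End(H)/\End(R)=H/R$ has length $s$, and $\Hom(H,BH)/\Hom(R,B)=BH/B$ has length $\beta$.
For the other off-diagonal block consider
\[
\Hom(BH,H)\supset\Hom(B,R)\supset\Hom(BH,R)=\Pi^s\Hom(BH,H).
\]
The equality holds because $\Pi^sH$ is the largest right $H$-submodule of $R$.
The outer quotient has length $s(r-2)$.
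For every $R$-stable lattice $A$, evaluation at $1$ identifies $\Hom(A,R^*)$ with the $O$-dual of $A$.
Since $R\cong R^*$, the quotient $\Hom(B,R)/\Hom(BH,R)$ has length $\beta$.
So this block contributes $s(r-2)-\beta$.

The three blocks together contribute $(r-1)s_1$.
The fourth is $\End(BH)/\End(B)$, and induction on $h$ finishes the proof.
\end{proof}

\begin{theorem}\label{oneform}
Let $L$ be a field or $K\times K$, and let $F$ be a form of $M$.
\begin{enumerate}[(i)]
\item As $\fM$ runs through the maximal orders of $M$, the set of values of $v(\Delta(F\cap\fM))-v(\Sigma(F))$ is $d\kappa\,\cS_r$.
\item Let $\fM$ be a maximal order, $g\in M^\times$ and $\fM'=g\fM g^{-1}$. Then, modulo $2d$,
\[
v(\Delta(F\cap\fM'))-v(\Delta(F\cap\fM))\equiv(n-d)\,v(N_{L/K}\nr g)\equiv v(\Lambda(\fM\cap\fM')).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $n-d=d(r-1)$.
The second congruence in (ii) is Lemma \ref{pairs}.(i), applied to each simple factor of $M$.
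If $L=K\times K$, then $F$ lies diagonally in $M=F\times F$, and $F\cap(\fF_1\times\fF_2)=\fF_1\cap\fF_2$.
In this case the remaining assertions also follow from Lemma \ref{pairs}.(i).

Let $L$ be a field and $\fM=\End_O(Y)$, with $Y$ decomposed as in Theorem \ref{structure}.
Call case (B) with $e=2$ exceptional.
Outside the exceptional case $\End(YH)$ is a maximal order of $F$, and we put $k=0$.
In the exceptional case $YH\cong X_0^{r-k}\oplus X_1^k$ with $h\le k\le r-h$.
By Lemma \ref{hereditary}.(ii), $\End(YH)$ then has colength $dk(r-k)$ in $M_r(O_0)$.
So in all cases $v(\Delta(F\cap\fM))=v(\Sigma(F))+d\kappa\nu$, where, with $s_{h+1}=0$,
\begin{equation}\label{nu}
\nu=k(r-k)+\sum_{i=1}^h(r+1-2i)s_i=k(r-k)+\sum_{j=1}^hj(r-j)(s_j-s_{j+1}).
\end{equation}

(i) By (\ref{nu}) we have $\nu\in\cS_r$.
Conversely, every element of $\cS_r$ can be written as $\sum_{j\le r/2}j(r-j)b_j$.
In the exceptional case let $k$ be the largest index with $b_k>0$ and lower $b_k$ by one; if $b=0$, let $k=0$.
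Now put $s_i=\sum_{j\ge i}b_j$, and let $h$ be the number of nonzero $s_i$.
Then $2h\le r$, and $h\le k\le r-h$ in the exceptional case.
So a suitable $Y_0$ gives a lattice of rank $r$ with these data. Its ambient module is isomorphic to $V$.

(ii) If $L/K$ is unramified, then $\kappa=2$ and all terms are divisible by $2d$.
Let $L/K$ be ramified.
There is a lattice $Y_*\supset YH$ with $\ell(Y_*:YH)=k$ that is isomorphic to $H^{r/2}$ in case (A) and to $X_0^r$ in case (B).
By (\ref{nu}),
\[
\nu\equiv(r-1)\Bigl(k+\sum_is_i\Bigr)=(r-1)\,\ell(Y_*:Y)\pmod2 .
\]
Define $\nu'$ and $Y'_*$ in the same way for $Y'=gY$.
Then $Y_*'=aY_*$ for some $a\in F^\times$, and $\ell(Y_*:Y'_*)=v_L(\nr a)$ is even because $\nr a\in K$.
Hence $\nu'-\nu\equiv(r-1)\,\ell(Y:Y')\pmod 2$, and $\ell(Y:Y')=v(N_{L/K}\nr g)$.
\end{proof}

\begin{theorem}\label{twoforms}
Let $L$ be a field or $K\times K$, let $F,F'$ be two forms of $M$, and let $\fM$ be a maximal order of $M$. Then
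\[
v(\Delta(F\cap\fM))-v(\Delta(F'\cap\fM))\equiv(n-d)\,v(t(F,F'))\pmod{2d}.
\]
\end{theorem}

\begin{proof}
Consider the difference of the two sides modulo $2d$.
By Theorem \ref{oneform}.(ii) it does not depend on $\fM$.
It is also unchanged when $F'$ is replaced by $gF'g^{-1}$.
Indeed $\Delta(gF'g^{-1}\cap\fM)=\Delta(F'\cap g^{-1}\fM g)$, so by Theorems \ref{oneform}.(ii) and \ref{forms}.(ii) both sides change by $(n-d)\,v(N_{L/K}\nr g)$.
(For odd $n$ this change is zero, since $2d\mid n-d$.)
The difference vanishes for $F'=F$, hence whenever $F'\cong F$.

Let $F'\not\cong F$.
By Theorem \ref{forms}, $L$ is a field, $n$ is even, $c$ is not a norm, and the Hasse invariants of $F$ and $F'$ differ by $\frac12$.
Twice either invariant has order $d$.
So the indices of $F$ and $F'$ are $d$ and $2d$ in some order if $d$ is odd, and both are $2d$ if $d$ is even.
In particular $r$ is even, and $n-d\equiv d\pmod{2d}$.

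\medskip\noindent
$\bullet$ Let $L/K$ be unramified.
Then $v(c)$ is odd, so $v(t)\equiv n/2\pmod2$.
By Theorem \ref{oneform}.(i) the left side is congruent to $v(\Sigma(F))-v(\Sigma(F'))$.
For even $d$ this is zero, and $n/2=d\cdot r/2$ is even.
For odd $d$ it is $\pm nr/4=\pm d(r/2)^2$, and $(r/2)^2\equiv n/2\pmod 2$.
The assertion follows in both cases.

\medskip\noindent
$\bullet$ Let $L/K$ be ramified.
It suffices to check one form $F'\not\cong F$ and one $\fM$.
Choose a unit $c$ of $K$ that is not a norm.
As $n$ is even, $F$ contains a copy of $L$.
So $M$ contains idempotents $U_1,U_2$ with $U_1+U_2=1$ that are interchanged by $\Phi=\Phi_F$.
Put $T=U_1+cU_2$. Then $T\Phi(T)=c$ and $\nr T=c^{n/2}$.
The fixed algebra $F'$ of $x\mapsto T\Phi(x)T^{-1}$ is thus a form not isomorphic to $F$, and $t(F,F')=c^{n/2}$ is a unit.

Write $x_{ij}=U_ixU_j$.
The algebra $F$ is defined by $x_{22}=\Phi(x_{11})$ and $x_{21}=\Phi(x_{12})$.
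The algebra $F'$ is defined by $x_{22}=\Phi(x_{11})$ and $x_{21}=c\,\Phi(x_{12})$.
Let $\psi$ be the $L$-linear map of $M$ that multiplies $x_{21}$ by $c$ and fixes the other components.
Choose $\fM\ni U_1$. Then $\psi(F)=F'$ and $\psi(\fM)=\fM$, so $\psi$ carries a basis of $F\cap\fM$ to a basis of $F'\cap\fM$.
Both discriminants can be computed with the reduced trace of $M$.
They therefore differ by the unit $(\det_L\psi)^2$, and both sides of the congruence vanish.
\end{proof}

\begin{lemma}\label{sameorder}
Let $F$ be a form of $M$, and let $\fM,\fM'$ be maximal orders with $F\cap\fM=F\cap\fM'$.
\begin{enumerate}[(i)]
\item If $L$ is $K\times K$ or an unramified field, then $\fM'=\fM$ or $\fM'=\Phi_F(\fM)$.
\item If $L/K$ is ramified, then $\delta(\fM,\fM')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $L=K\times K$ this is Lemma \ref{pairs}.(ii).
Otherwise $\fo_L=\fo_K[\theta]$, where $\theta-\bar\theta$ is a unit.
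This gives $\fM\cap\Phi_F(\fM)=\fo_L(F\cap\fM)$, and Lemma \ref{pairs}.(ii) applies in $M$.

(ii) Let $\fM=\End_O(Y)$, $\fM'=\End_O(Y')$ and $\fG=\End(Y)=\End(Y')$.
Write $Y=\bigoplus Y_i$ with indecomposable $Y_i$.
By Theorem \ref{structure} and Lemma \ref{hereditary}, each $Y_i$ is isomorphic to some $X_j$ or to some local $R_s$, and so has a local endomorphism ring.
The projections lie in $\fG$.
Hence $Y'=\bigoplus Y_i'$ with $Y_i'Q=Y_iQ$ and $\Hom(Y'_i,Y'_j)=\Hom(Y_i,Y_j)$.
In particular $Y_i'$ is indecomposable.
If $Y_i\cong R_s$, then $Y_i'\cong R_s$, since the discriminant of the endomorphism ring determines $s$.
So $\ell(YH:Y)=\ell(Y'H:Y')$, and it remains to show that $Y'H=YH\Pi^j$ for some $j$.

Suppose that all $Y_i$ have rank one.
Identify $Y_iQ$ with $X$, so that $Y_i=X_{a_i}$ and $Y_i'=X_{a'_i}$.
An integer $z$ is determined by $\lceil z/2\rceil$ and $\lceil-z/2\rceil$.
So Lemma \ref{hereditary}.(ii) shows that $a_i'-a_i$ is independent of $i$, as required.

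Otherwise let $Y_1\cong R_s$ with $s$ maximal.
Both $Y$ and $Y'$ are $R_s$-stable, so $Y=\fG Y_1$ and $Y'=\fG Y_1'$.
Identify $Y_1$ with $R_s$. Then $Y_1'=qR_s$, where $q\in Q^\times$ normalizes $R_s$.
For $s\ge1$ the left order of the radical of $R_s$ is $R_{s-1}$.
By descending induction $q$ normalizes $H$, and Lemma \ref{hereditary}.(iii) gives $Y_1'H=Y_1H\Pi^j$.
Applying $\fG$ yields $Y'H=YH\Pi^j$.
\end{proof}

\section{Embedding of global orders}\label{sec5}

Let $L/K$ be a quadratic extension of number fields.
We write $d_\fp$, $r_\fp$ and $\kappa_\fp$ for the numbers $d$, $r$ and $\kappa$ of Section \ref{sec4} at the prime $\fp$.

\begin{theorem}\label{admissible}
Let $L/K$ be quadratic, and let $F$ be a form of $M$.
An ideal $\fd$ is $F$-admissible if and only if $v_\fp(\fd)-v_\fp(\Sigma(F))\in d_\fp\kappa_\fp\,\cS_{r_\fp}$ for all $\fp$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{oneform}.(i).
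For a fixed maximal order $\fN$, the ideals $\Delta(F\cap\fN)$ and $\fd$ differ at finitely many primes, and $\fN$ has to be changed only there.
\end{proof}

\begin{theorem}\label{law}
Let $L/K$ be quadratic. Let $F,F'$ be two forms of $M$, let $t=t(F,F')$, and let $\fM,\fM'$ be two maximal orders of $M$. Then:
\begin{enumerate}[(i)]
\item For every prime $\fp$ of $K$,
\[
v_\fp\!\left(\frac{\Delta(F\cap\fM)\,\Lambda(\fM\cap\fM')}{\Delta(F'\cap\fM')}\right)\equiv(n-d_\fp)\,v_\fp(t)\pmod{2d_\fp}.
\]
\item If $n$ is even, then $\sym{t,L/K}{\wp}=\sym{F}{\wp}\sym{F'}{\wp}$ for every place $\wp$ of $K$, and $t$ is positive at the real places of $L$ where $M$ ramifies.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{oneform}.(ii), the valuation of the numerator is congruent to $v_\fp(\Delta(F\cap\fM'))$.
Now apply Theorem \ref{twoforms} to $\fM'_\fp$.

(ii) Use the notation of Theorem \ref{forms}.
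If $F_\wp$ has Hasse invariant $a/n$, then $\left(\frac{F}{\wp}\right)=(-1)^{\gcd(a,n)}=(-1)^a$.
The invariant of $F'_\wp$ is $a/n$ if $c$ is a local norm, and $(a+n/2)/n$ otherwise.
So both sides equal $\left(\frac{c,L/K}{\wp}\right)^{n/2}$.
Finally $t=\bar\mu^2\nr T$, and reduced norms are positive at the ramified real places.
\end{proof}

\begin{corollary}\label{hilbert}
In Theorem \ref{law} let $n$ be even. Let $\ff$ be the product of the primes $\fp$ for which $d_\fp$ is even and $v_\fp(t)$ is odd.
\begin{enumerate}[(i)]
\item $\Delta(F\cap\fM)\,\ff\,\Lambda(\fM\cap\fM')\,\Delta(F'\cap\fM')=t\,\fa^2$ for a fractional ideal $\fa$ of $K$.
\item If $K=\mathbb Q$ and $L=\mathbb Q(\sqrt{-m})$ is imaginary, then (\ref{kraemer}) holds with $f$ the positive generator of $\ff$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{law}.(i) modulo $2$.
In (ii), the sign of $t$ is $\left(\frac{F}{\infty}\right)\left(\frac{F'}{\infty}\right)$ by Theorem \ref{law}.(ii).
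So the first entry of the Hilbert symbol in (\ref{kraemer}) is $t$ times a rational square, and Theorem \ref{law}.(ii) gives the assertion.
\end{proof}

\Rem Let $n=2$ and $d_\fp=2$. Then $\fp$ splits in $L$, and $v_\fp(t)\equiv v_\fP(\nr T)\pmod 2$ for $\fP\mid\fp$.
So $\fp$ divides $\ff$ exactly when $\Phi_{F'}\Phi_F$ acts nontrivially on the residue field of the division algebra $M_\fP$.
\\[4pt]
For an example in higher degree, let $L$ be imaginary quadratic and $4\mid n$.
Comparison with $M_n(\mathbb Q)$ shows that $\Delta(F\cap M_n(\fo_L))$ is a norm from $L$ for every $\mathbb Q$-form $F$ of $M_n(L)$.
For $L=\mathbb Q(\sqrt{-5})$ and $n=4$ this excludes the values $8$ and $27$, although both are $M_4(\mathbb Q)$-admissible.

\section{The types of the maximal orders}\label{sec6}

\begin{definition}
Let $L/K$ have any degree. Let $M_\fP$ be the algebra of $r_\fP\times r_\fP$ matrices over a division algebra.
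\begin{enumerate}[(i)]
\item Let $\cC$ be the group of fractional ideals of $L$, modulo the ideals $\fP^{r_\fP}$ and the principal ideals generated by elements of $\nr M^\times$.
Let $\cC_K\subset\cC$ be the subgroup of classes of ideals of $K$.
\item For maximal orders $\fN,\fM$ let $\fa(\fN,\fM):=\prod_\fP\fP^{\delta(\fN_\fP,\fM_\fP)}$, with exponents between $0$ and $r_\fP-1$. Let $\rho(\fN,\fM)\in\cC$ be its class.
\item We call $M$ \emph{definite} if it is a totally definite quaternion algebra.
\end{enumerate}
\end{definition}

\noindent
By the Hasse--Schilling--Maass theorem \cite[\S33]{Re}, $\nr M^\times$ consists of the elements of $L^\times$ that are positive at the ramified real places.
So $\cC$ is a quotient of the narrow class group of $L$.
We have $\rho(\fN,\fM)\rho(\fM,\fM')=\rho(\fN,\fM')$, and $\rho$ depends only on the conjugacy classes of its arguments.
Note also that $\fM$ represents $(F,\fd)$ exactly when $\Delta(F\cap\fM_1)=\fd$ for a conjugate $\fM_1$ of $\fM$.
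\\[4pt]
We use strong approximation in the following form \cite[Theorem 7.12]{PR}.
Let $M^1$ be the group of elements of reduced norm one, and let $S$ be a finite set of places, at one of which this group is noncompact.
Then $M^1$ is dense in its group of adelic points away from $S$.

\begin{lemma}\label{eichler}
Let $\fN,\fM$ be maximal orders of $M$.
\begin{enumerate}[(i)]
\item If $M$ is not definite and $\rho(\fN,\fM)=1$, then $\fN$ and $\fM$ are conjugate.
\item Let $M$ be definite and split at the prime $\fQ$.
There is a number $N_1$, depending only on $M$ and $\fQ$, with the following property.
If $N\ge N_1$ and $\rho(\fN,\fM)=[\fQ]^N$, then some conjugate of $\fM$ agrees with $\fN$ away from $\fQ$ and has distance $N$ from $\fN$ in the tree of maximal orders at $\fQ$.
\item Let $F$ be a form and $\gamma\in\cC_K$.
By conjugating finitely many $\fN_\fp$ with elements of $F_\fp^\times$ one obtains an order $\fN'$ with $\rho(\fN,\fN')=\gamma$ and $\Delta(F\cap\fN')=\Delta(F\cap\fN)$.
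\end{enumerate}
\end{lemma}

\Rem Part (i) is Eichler's theorem, and (ii) is the usual spectral argument for neighbour graphs.

\begin{proof}
Suppose $\rho(\fN,\fM)=1$.
The reduced norms of the normalizer of $\fN_\fP$ are the elements whose valuation is divisible by $r_\fP$.
So after replacing $\fM$ by a conjugate, we have $\fM=g\fN g^{-1}$ for a finite adele $g$ of reduced norm one.
Strong approximation, with $S$ the set of infinite places, gives (i).

For (ii) we add $\fQ$ to $S$, and apply the same argument to $\fN$ or to a neighbour of $\fN$ at $\fQ$, according to the parity of $N$.
So we may assume that $\fM$ agrees with $\fN$ away from $\fQ$, and that the distance between the vertices $x=\fN_\fQ$ and $y=\fM_\fQ$ is congruent to $N$ modulo $2$.
Let $\Gamma$ consist of the elements of $M^1$ that lie in $\fN_\fP$ for all $\fP\ne\fQ$.
It is discrete and cocompact in $SL_2(L_\fQ)$.
So it acts on the tree, of valency $q+1$, with finite stabilizers and finitely many orbits, and it preserves the two parity classes.
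We have to find a vertex of $\Gamma y$ at distance $N$ from $x$.

On the $\Gamma$-invariant functions let $A_N$ be summation over spheres of radius $N$.
Then $A_1A_N=A_{N+1}+qA_{N-1}$ for $N\ge2$.
The operator $A_1$ is self-adjoint if each orbit is weighted by the inverse order of a stabilizer.
By the maximum principle, the eigenspaces for $\pm(q+1)$ together are spanned by the indicator functions of the parity classes, and all other eigenvalues satisfy $|\lambda|<q+1$.
For these $\lambda$ both roots of $z^2-\lambda z+q$ have absolute value less than $q$, so $A_N=o(q^N)$ on their eigenspaces.
The projection of $1_{\Gamma y}$ to the first two eigenspaces is a constant $\eta>0$ on the parity class of $y$.
Hence $(A_N1_{\Gamma y})(x)=\eta(q+1)q^{N-1}+o(q^N)$, which is positive for large $N$ of the given parity.
There are finitely many conjugacy classes of maximal orders, so the bound can be chosen uniformly.

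Part (iii) follows from $\nr F_\fp^\times=K_\fp^\times$.
\end{proof}

\noindent
For quadratic $L/K$, Theorem \ref{oneform}.(ii) reads
\begin{equation}\label{change}
v_\fp\!\left(\frac{\Delta(F\cap\fM)}{\Delta(F\cap\fN)}\right)\equiv d_\fp(r_\fp-1)\,v_\fp(N_{L/K}\fa(\fN,\fM))\pmod{2d_\fp}.
\end{equation}

\begin{lemma}\label{even}
Let $L/K$ be quadratic. Let $\fa$ be a fractional ideal composed of primes above $\fp$, and let $(r_\fp-1)\,v_\fp(N_{L/K}\fa)$ be even.
Then $[\fa]\in\cC^2\cC_K$. If $\fp$ does not split in $L$, then $[\fa]\in\cC_K$.
\end{lemma}

\begin{proof}
Let $\fP\mid\fp$.
If $v_\fp(N_{L/K}\fa)$ is odd, then $r_\fp$ is odd and $\fp$ is not inert, and we multiply $\fa$ by $\fP^{r_\fp}$.
So we may assume that this valuation is even.
Then $\fa$ is a power of $\fp\fo_L$, multiplied in the split case by an even power of $\fP$.
\end{proof}

\begin{theorem}\label{types}
Let $L/K$ be quadratic, and let $M$ not be definite.
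Let $F$ be a form, let $\fN,\fM$ be maximal orders, and let $\fG=F\cap\fN$.
\begin{enumerate}[(i)]
\item There is a $K$-algebra embedding $\iota:F\to M$ with $\iota(\fG)=\iota(F)\cap\fM$ if and only if $\fM$ is conjugate to an order obtained from $\fN$ by applying $\Phi_F$ to finitely many components $\fN_\fp$, with $\fp$ unramified in $L$.
\item For each split prime $\fp\fo_L=\fP\bar\fP$ regard $\fN_\fP$ and $\fN_{\bar\fP}$ as maximal orders of $F_\fp$, and let $b(\fp)$ be the position of the first relative to the second.
Then $\fM$ represents $(F,\Delta(\fG))$ if and only if there are $b'(\fp)\in\mathbb N_0^{r_\fp-1}$ with $w(b'(\fp))=w(b(\fp))$ and
\[
\rho(\fN,\fM)\equiv\prod_{\fp\ \mathrm{split}}[\fP]^{\sum_jj\,(b'_j(\fp)-b_j(\fp))}\pmod{\cC_K}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Every $\iota$ extends to an inner automorphism of $M$.
So the condition on $\iota$ means that $F\cap\fM_1=\fG$ for a conjugate $\fM_1$ of $\fM$.
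Applying $\Phi_F$ to a component does not change its intersection with $F_\fp$. This proves sufficiency.
Conversely, by Lemma \ref{sameorder}, $\fM_1$ agrees with one of the orders described at all unramified primes, and the ramified primes contribute nothing to $\rho$.
Apply Lemma \ref{eichler}.(i).

(ii) Let $\Delta(F\cap\fM_1)=\Delta(\fG)$ for a conjugate $\fM_1$ of $\fM$, and let $b'(\fp)$ be the positions belonging to $\fM_1$.
Then $w(b'(\fp))=w(b(\fp))$ by Lemma \ref{pairs}.(i).
By (\ref{change}) and Lemma \ref{even}, the nonsplit primes contribute an element of $\cC_K$ to $\rho(\fN,\fM_1)$.
A split prime contributes the stated factor, by Lemma \ref{pairs}.(i) and because $[\fP\bar\fP]\in\cC_K$.
Conversely, change the $\fN_\fP$ so as to obtain the positions $b'(\fp)$.
This preserves the discriminant, and Lemma \ref{eichler}.(iii) and (i) finish the proof.
\end{proof}

\Rem In the situation of \cite{Kr}, the order $F\cap\fM$ determines $\fM$ up to conjugacy. This fails in higher degree.
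Let $L=\mathbb Q(\sqrt{-14})$, whose class group is cyclic of order four and generated by a prime $\fP\mid3$.
The orders $\End(\fo_L^3\oplus\fP)$ and $\End(\fo_L^3\oplus\bar\fP)$ meet $M_4(\mathbb Q)$ in the same order and are not conjugate.

\section{The converse, and extensions of higher degree}\label{sec7}

\begin{lemma}\label{generators}
Let $Z$ be a finite set of primes of $K$ that contains those ramified in $L$.
Then $\cC/\cC_K$ is generated by the classes of finitely many primes $\fP_i$ of degree one over $K$, lying over distinct primes $\fp_i\notin Z$.
If $[L:K]\ge3$, one can arrange that each $\fp_i$ has at least three prime divisors in $L$.
\end{lemma}

\begin{proof}
It suffices to show, for every $Z$, that the set of all primes of the required kind generates.
We can then choose them one at a time and enlarge $Z$ after each choice.

Every narrow class contains a prime $\fP$ of degree one over some $\fp\notin Z$.
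This settles the quadratic case.
Let $[L:K]\ge3$, and suppose that $\fp$ has only two prime divisors, $\fp\fo_L=\fP\fP'$.
Let $\tilde L$ be the normal closure of $L/K$.
A Frobenius element at $\fp$ fixes one $K$-embedding of $L$ and permutes the others cyclically.
So its order is the residue degree of $\fP'$, and $\fP'$ is the norm of a prime of $\tilde L$.
In the narrow class of that prime choose a prime of degree one over $K$ that does not lie over $Z$.
Its norm $\fP''$ to $L$ lies over a completely split prime of $K$, and $[\fP'']=[\fP']\equiv[\fP]^{-1}\pmod{\cC_K}$.
\end{proof}

\begin{theorem}\label{coset}
Put $\cC_0=\cC^2\cC_K$ if $[L:K]=2$, and $\cC_0=\cC$ if $[L:K]\ge3$.
There is an integral ideal $\fc\ne0$ of $K$ with the following property.
Let $F$ be any form, let $\fN,\fM$ be maximal orders, and let $\fd=\Delta(F\cap\fN)$ be divisible by $\fc$.
Then $\fM$ represents $(F,\fd)$ if and only if $\rho(\fN,\fM)\in\cC_0$.

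One can choose $\fc$ prime to any given nonzero ideal, and so that every form has infinitely many admissible multiples of $\fc$.
If $[L:K]=n=2$ and $M$ is not definite, one can take $\fc=(1)$.
\end{theorem}

\begin{proof}
The condition is necessary for every $\fd$. This is trivial for $[L:K]\ge3$, and follows from (\ref{change}) and Lemma \ref{even} for $[L:K]=2$.

\medskip\noindent
$\bullet$ \emph{Choice of $\fc$.}
Let $Z$ contain the primes ramified in $L$, those over which $M$ ramifies, and the divisors of the given ideal.
Choose $\fP_i$ and $\fp_i$ by Lemma \ref{generators}.
If $[L:K]=n=2$, then $\cC_0=\cC_K$, and we choose no $\fp_i$ at all.
For every form, $F_{\fp_i}\cong M_{\fP_i}\cong M_n(K_{\fp_i})$.

The greatest common divisor of the numbers $j(n-j)$, $0<j<n$, is $1$ for even $n$ and $2$ for odd $n$.
So there is an $N_0$ such that every integer $N\ge N_0$ can be written as
\begin{equation}\label{split}
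N=\epsilon+w(b)\quad\text{with }b_1,\dots,b_{n-1}\ge n,
\end{equation}
where $\epsilon=1$ if $n$ and $N$ are both odd, and $\epsilon=0$ otherwise.
Put $\fc=\prod_i\fp_i^{N_0}$.
If $M$ is definite, choose a further prime $\fq\notin Z$ that splits completely in $L$, and a prime $\fQ\mid\fq$.
Multiply $\fc$ by $\fq^{N_1}$, with $N_1$ from Lemma \ref{eichler}.(ii).

At a prime where $F$ splits and $L$ has at least two prime divisors, the exponent of $\Delta(F\cap\fN)$ can be made arbitrarily large.
So there are infinitely many admissible multiples of $\fc$.

\medskip\noindent
$\bullet$ \emph{Changing the type at one prime.}
Let $\fp=\fp_i$, $\fP=\fP_i$, and write $N=v_\fp(\fd)$ as in (\ref{split}).
Let $\fF(a)$, for $a\in\mathbb Z^n$, denote the standard maximal orders of $F_\fp=M_n(K_\fp)$.
We construct maximal orders of $M_\fp$ of various types, all with discriminant exponent $N$.

Let $[L:K]=2$ and $n\ge3$.
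Then $N\in\cS_n$, so $\epsilon=0$.
For $1\le u\le n$ lower $b_1$ by $u$ and raise $b_{n-1}$ by $u$.
This preserves $w(b)$ and changes $\sum jb_j$ by $-2u$ modulo $n$.
Take $\fF(0)$ at $\bar\fP$ and an order in the new position at $\fP$.
The contributions of these orders to $\rho$ fill a coset of $\langle[\fP]^2\rangle$.

Let $[L:K]\ge3$.
Choose $a$ with $a_j-a_{j+1}=b_j$.
For $1\le u\le n$ choose $z\in\mathbb Z^n$ whose successive differences $z_j-z_{j+1}$ are
\[
(1,\dots,1,u)\ \text{ if }\epsilon=0,\qquad(-1,1,\dots,1,u)\ \text{ if }\epsilon=1 .
\]
The second case occurs only for $n\ge3$.
For $j<l$ we have $0\le z_j-z_l\le a_j-a_l$, with the single exception $z_1-z_2=-1$ when $\epsilon=1$.
Hence $\fF(0)\cap\fF(a)\cap\fF(z)$ has colength $w(b)+\epsilon=N$ in $\fF(0)$, for every $u$.
Take $\fF(z)$ at $\fP$, the scalar extension of $\fF(a)$ at a second prime over $\fp$, and that of $\fF(0)$ at all the others.
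This maximal order of $M_\fp$ meets $F_\fp$ in $\fF(0)\cap\fF(a)\cap\fF(z)$.
As $u$ varies, $\sum z_j$ runs through all residues modulo $n$.
So the contributions to $\rho$ fill a coset of $\langle[\fP]\rangle$.

\medskip\noindent
$\bullet$ \emph{Conclusion.}
Let $\rho(\fN,\fM)\in\cC_0$.
If $M$ is definite, first replace $\fN_\fq$ by $\fF_1\times\fF_0\times\dots\times\fF_0$.
Here $\fF_0,\fF_1$ are maximal orders of $F_\fq$ at distance $v_\fq(\fd)$, and $\fF_1$ is the component at $\fQ$.
This preserves $\fd$.

Now make the above changes independently at all $\fp_i$, and apply Lemma \ref{eichler}.(iii).
We obtain orders $\fN'$ with $\Delta(F\cap\fN')=\fd$ whose classes $\rho(\fN,\fN')$ fill a coset of $\cC_0$.
By the necessity already proved, this coset is $\cC_0$.
So one of these orders satisfies $\rho(\fN',\fM)=1$.
If $M$ is not definite, it is conjugate to $\fM$, and we are done.

If $M$ is definite, $\fN'_\fq$ still has the shape $\fF_1\times\fF_0\times\dots\times\fF_0$.
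Let $\fN''$ arise from $\fN'$ by replacing $\fF_1$ with $\fF_0$.
Then $\rho(\fN'',\fM)=[\fQ]^N$ with $N=v_\fq(\fd)\ge N_1$.
By Lemma \ref{eichler}.(ii), a conjugate $\fM_1$ of $\fM$ agrees with $\fN''$ away from $\fQ$ and has distance $N$ from $\fF_0$ at $\fQ$.
Hence $\Delta(F\cap\fM_1)=\fd$.
\end{proof}

\begin{theorem}\label{converse}
Let $\fc$ be as in Theorem \ref{coset}. Let $F'$ be a form of $M$, let $\fd$ be an $F'$-admissible multiple of $\fc$, and let $\fM'$ be a maximal order.
\begin{enumerate}[(i)]
\item If $[L:K]\ge3$ or $n$ is odd, then $\fM'$ represents $(F',\fd)$.
\item Let $[L:K]=2$ and $n$ be even, and fix any form $F$ and maximal order $\fM$.
Then $\fM'$ represents $(F',\fd)$ if and only if some $t\in K^\times$ satisfies (i) and (ii) of Theorem \ref{law} with $\fd$ in place of $\Delta(F'\cap\fM')$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The exponent of $\cC$ divides $n$. So $\cC_0=\cC$ in both cases.

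(ii) Necessity is Theorem \ref{law}, applied to $F$ and a form isomorphic to $F'$.
Conversely, let $t$ be given, and let $t_0\in K^\times$ represent $t(F,F')$.
By Theorem \ref{law}.(ii) and Hasse's norm theorem, $t/t_0=\lambda\bar\lambda$ for some $\lambda\in L^\times$.
The real places where $M$ ramifies come in conjugate pairs, and $\lambda\bar\lambda$ is positive at each of them.
So $\lambda$ has the same sign at the two members of a pair.
A suitable $K^\times$-multiple of $\lambda$ is therefore a reduced norm, and $[\lambda\fo_L]\in\cC_K$.

Choose $\fN$ with $\Delta(F'\cap\fN)=\fd$, and put $\fa=\fa(\fN,\fM')$.
Subtracting the congruence of Theorem \ref{law}.(i) for $t_0$ from the one assumed for $t$ gives
\[
v_\fp\!\left(\frac{\Delta(F'\cap\fM')}{\Delta(F'\cap\fN)}\right)\equiv d_\fp(r_\fp-1)\,v_\fp(\lambda\bar\lambda)\pmod{2d_\fp}.
\]
By (\ref{change}), $(r_\fp-1)\,v_\fp(N_{L/K}(\lambda^{-1}\fa))$ is even for every $\fp$.
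Lemma \ref{even} gives $[\lambda^{-1}\fa]\in\cC_0$, hence $\rho(\fN,\fM')\in\cC_0$.
Now Theorem \ref{coset} applies.
\end{proof}

\Rem Some restriction on $\fd$ is needed in general.
Let $K=\mathbb Q$ and $M=M_n(L)$.
An order of discriminant $(1)$ in $M_n(\mathbb Q)$ is conjugate to $M_n(\mathbb Z)$, which spans the maximal order $M_n(\fo_L)$.
So only the conjugates of $M_n(\fo_L)$ represent $(M_n(\mathbb Q),(1))$, and $\fc=(1)$ is impossible whenever $\cC_0\ne1$.

\begin{thebibliography}{DKR}

\bibitem[Ar]{Ar} L. Arenas-Carmona, \emph{On Bass orders in division algebras}, arXiv:2610.16002.

\bibitem[AB]{AB} L. Arenas-Carmona and C. Bravo, \emph{Computing quaternionic representations via twisted forms of Bruhat--Tits trees}, arXiv:2512.22713.

\bibitem[BO]{BO} Y. Benoist and H. Oh, \emph{Polar decomposition for $p$-adic symmetric spaces}, arXiv:math/0612305.

\bibitem[CF]{CF} T. Chinburg and E. Friedman, \emph{An embedding theorem for quaternion algebras}, J. London Math. Soc. (2) 60 (1999), 33--44.

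\bibitem[DS]{DS} P. Delorme and V. S\'echerre, \emph{An analogue of the Cartan decomposition for $p$-adic reductive symmetric spaces}, arXiv:math/0612545.

\bibitem[DK]{DK} Yu. A. Drozd and V. V. Kirichenko, \emph{On quasi-Bass orders}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 328--370.

\bibitem[DKR]{DKR} Yu. A. Drozd, V. V. Kirichenko and A. V. Roiter, \emph{On hereditary and Bass orders}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 1415--1436.

\bibitem[Gr]{Gr} H. Granath, \emph{On quaternionic Shimura surfaces}, doctoral thesis, Chalmers University of Technology, 2002.

\bibitem[Kr]{Kr} N. Kr\"amer, \emph{Imagin\"arquadratische Einbettung von Ordnungen rationaler Quaternionenalgebren, und die nichtzyklischen endlichen Untergruppen der Bianchi-Gruppen}, arXiv:1207.6460.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Re]{Re} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

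\bibitem[Se]{Se} J.-P. Serre, \emph{Three letters to Walter Feit on group representations and quaternions}, J. Algebra 319 (2008), 549--557.

\bibitem[XX]{XX} J. Xie and F. Xu, \emph{Integral embeddings of central simple algebras over number fields}, arXiv:2502.04743.

\end{thebibliography}

\end{document}
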